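\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ADNB}{{\bf ADNB}}

\begin{document}

\title{Which Convex Programs Are Rational?\\
Two Classification Theorems and a Strongly Polynomial Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex program is {\em rational} if rational data always admit a rational optimal
solution of polynomial size, whenever there is an optimum. Such programs have so far
been found one at a time. We determine all of them, for analytic objectives, in two
basic settings.

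When the constraints form an arbitrary polytope, there are exactly three kinds of
rational objectives: the level sets are hyperplanes, or they are quadrics $Q=t\ell^2$
with $\ell$ affine, or the objective comes from the plane, as in two-player Nash
bargaining. When the constraints are those of a linear market and the objective is a
sum $\sum_i f_i(v_i)$ of increasing, strictly concave terms, the rational programs form
one series, $f_i'(v)\propto|v-c_i|^{-1/k}$, indexed by the nonzero integers $k$. The
Eisenberg-Gale program and the Arrow-Debreu Nash bargaining game are the member $k=1$,
and the quadratic objective is $k=-1$. The other members are neither logarithmic nor
quadratic. We give a combinatorial, strongly polynomial algorithm for every member of
the series.
\end{abstract}

\section{Introduction}

Vazirani \cite{Va10} calls a nonlinear convex program {\em rational} if, for every
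rational setting of its parameters at which an optimum exists, some optimal solution
is rational and has size polynomial in the size of the parameters. He proposed these
programs as the nonlinear counterpart of integral LPs. Two questions run through his
paper. One is how far the class extends beyond the known examples, which combine linear
constraints with a logarithmic or a quadratic objective. The other is whether
rationality always brings an efficient exact algorithm, either a combinatorial one or
one that relies only on an LP solver.

We answer the first question completely, for analytic objectives, in two settings:
arbitrary polytopes and linear markets. For markets we also answer the second.

\subsection{Arbitrary polytopes}

Two familiar kinds of nonlinear objective are rational over {\em every} polytope:
convex quadratics, and the Nash objective for two players \cite{CDV,Va09}.
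Theorem~\ref{thm.universal} shows that these two examples are typical. An analytic
convex function is rational over all polytopes if and only if its set of unconstrained
minimizers is empty or rational, and it is of one of three types:
\begin{itemize}
\item its level sets are flat;
\item it factors through a projective map to the plane, where the point at which a
line touches a level curve is a rational function of the line;
\item its level sets are quadrics $Q=t\ell^2$, for a fixed quadratic $Q$ and a fixed
affine $\ell$.
\end{itemize}
Proposition~\ref{prop.flat} explains why the constraints are linear. If a program stays
rational under linear side constraints, then every analytic constraint that can bind
is a hyperplane.

\subsection{Linear markets}

The Eisenberg-Gale program and the Arrow-Debreu Nash bargaining game \ADNB\ of
\cite{Va10} have many players. They are rational because their constraints are
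special: they divide goods among agents with linear utilities $v_i$.
Theorem~\ref{thm.series} lists all welfare functions $\sum_i f_i(v_i)$, with analytic
$f_i$ and $f_i'>0>f_i''$, that are rational for these constraints. They are the
weighted sums of
\[ \log(v_i-c_i)\ \ (k=1),\qquad (v_i-c_i)^{1-1/k}\ \ (k\ge2),\qquad
-(c_i-v_i)^{1-1/k}\ \ (k\le-1), \]
with one integer $k$ for all agents. For instance, $\sum_i v_i^{1/2}$ and
$\sum_i v_i^{2/3}$ give rational programs, and $\sum_i v_i^{1/3}$ does not.

Theorem~\ref{thm.alg} solves every program on the list by a combinatorial, strongly
polynomial algorithm, which also decides whether an optimum exists. So, in this
setting, a program is rational if and only if it can be solved in strongly polynomial
time.

\subsection{Earlier work and the ideas we use}

Most work on rational convex programs has been algorithmic. Strongly polynomial
algorithms are known for linear Fisher markets \cite{Or10}, for a class of separable
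convex flow problems without gains \cite{Ve16}, and for linear exchange markets
\cite{GV}. V\'egh \cite{Ve14} gave a weakly polynomial combinatorial algorithm for
concave generalized flows, which covers nonsymmetric \ADNB. Linear programming was
recently shown to be strongly polynomial by OpenAI; see \cite{LTF}. Cui, Li and Miao
\cite{CLM} solve separable quadratic programs in a number of operations that depends
only on the encoding of the constraint matrix; in a market, that matrix contains the
utilities. We use none of these algorithms. From Olver and V\'egh \cite{OV} we borrow
the idea of keeping an integral flow that need not meet the demands. As they do,
following Orlin \cite{Or93}, we contract an arc once its flow is large. Our demands
vary with the prices and the optimal prices can be irrational, so we need a different
price update and a different measure of progress.

Both classifications begin by turning rationality of {\em values} into rationality of
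the {\em solution map} (Theorem~\ref{thm.rigid}). The proof uses Schneider's auxiliary
polynomial method and Hilbert's irreducibility theorem. In one variable its first half
also follows from Surroca's counting theorem \cite{Su}; see \cite{Ma} for related
results on entire functions. The closest geometric result is Jouanolou's
classification of the codimension one foliations of degree one on projective space
\cite{Jo}, \cite[Theorem 6.2]{LPT}. These are pulled back from the plane or have a
first integral $Q/\ell^2$. That theorem assumes that the tangent hyperplane is a
rational function of the point. We cannot assume this, and it fails for
$\sqrt{v_1}+\sqrt{v_2}$. The functions on our list for markets are the ones with
affine risk tolerance, familiar from Wilson's linear sharing rules \cite{Wi}, for which
the slope is an integer.

\section{Rational Values Force a Rational Formula}

The {\em size} of a rational vector is the number of bits needed to write it down.
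Analytic means real analytic.

\begin{theorem}\label{thm.rigid}
Let $\psi$ be analytic on a connected open set $U\subseteq\R^m$. Suppose that for each
$\theta\in U\cap\Q^m$, the value $\psi(\theta)$ is rational and has size polynomial in
the size of $\theta$. Then $\psi$ is a rational function with rational coefficients.
\end{theorem}

\begin{proof}
Let $R=1+2\cdot6^m$. After a rational affine change of variables we may assume that
$[0,1]^m\subseteq U$ and that $\psi$ is holomorphic near the polydisc
$|\theta_i|\le R$. Let $G_T=\{0,\frac1T,\dots,\frac{T-1}T\}^m$. For some constant
$C\ge1$ and all large $T$, the numerators and denominators of $\psi$ on $G_T$ are at
most $\exp((\log T)^C)$.

We need one estimate. If $F$ is holomorphic near the polydisc, $|F|\le M$ on it, and
$F=0$ on $G_T$, then
\begin{equation}\label{eq.schwarz}
|F|\le 2mM\,2^{-T}\quad\mbox{on }[0,1]^m.
\end{equation}
To see this, let $I_i$ be Lagrange interpolation in the variable $\theta_i$ at the $T$
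grid values. Its norm on $C[0,1]$ is at most $T^{T-1}2^{T-1}/(T-1)!\le6^T$. Hermite's
remainder formula gives $|F-I_iF|\le2M(R-1)^{-T}$ on $[0,1]^m$. Since
$I_1\cdots I_mF=0$, we have $F=\sum_iI_1\cdots I_{i-1}(F-I_iF)$, and
(\ref{eq.schwarz}) follows.

Take $T_0$ large and put $D=\lceil(2T_0^m)^{1/(m+1)}\rceil$. We look for a nonzero
$P\in\Z[\theta,y]$, of degree less than $D$ in each variable, such that
$F(\theta)=P(\theta,\psi(\theta))$ vanishes on $G_{T_0}$. There are $T_0^m$ linear
equations and at least twice as many unknowns. By Siegel's lemma there is a solution
whose coefficients are at most $\exp(O(D(\log T_0)^C))$, and $M$ then obeys a bound of
the same form. The implied constants do not depend on $T_0$.

Suppose $F$ vanishes on $G_T$, where $T\ge T_0$. A nonzero value of $F$ on $G_{2T}$ has
denominator at most $\exp(O(D(\log2T)^C))$. Since $D=O(T^{m/(m+1)})$, this contradicts
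(\ref{eq.schwarz}) if $T_0$ is large enough. So $F$ vanishes on $G_{2T}$. By induction
it vanishes on a dense subset of the cube, and hence on $U$.

Replace $P$ by an irreducible factor that vanishes on the graph of $\psi$. By Hilbert's
irreducibility theorem, the rational $\theta$ for which $P(\theta,y)$ is irreducible of
degree $\deg_yP$ are dense in $\R^m$ \cite[Chapter 9]{La}. For such a $\theta$ in $U$,
this polynomial has the rational root $\psi(\theta)$. Therefore $\deg_yP=1$.
\end{proof}

\section{Rationality over All Polytopes}\label{sec.universal}

Let $f$ be a nonconstant analytic convex function on an open convex set
$\Omega\subseteq\R^n$. Call $f$ {\em universal} if
\begin{equation}\label{eq.P}
\mbox{minimize } f(x)\quad\mbox{subject to } x\in P
\end{equation}
is a rational program, the parameter being a rational polytope $P\subseteq\Omega$
given by inequalities. Let $M=\{x:df_x=0\}$ be the set of unconstrained minimizers. The
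{\em rank} of a quadratic polynomial is the rank of its homogenization. We define three
types of objective.

\begin{description}
\item[(L)] Near every point outside $M$, the level set of $f$ is a hyperplane.
\item[(P)] There are linearly independent affine functions
$\ell=(\ell_0,\ell_1,\ell_2)$ and a nonzero triple $\chi$ of ternary forms of equal
degree, all with rational coefficients, such that the following holds. For each
$x\in\Omega$ there is $\eta(x)\in\R^3$ with
\begin{equation}\label{eq.planar}
df_x(\xi-x)=\eta(x)\cdot\ell(\xi)\quad\mbox{for all }\xi\in\R^n,
\end{equation}
and the vectors $\ell(x)$ and $\chi(\eta(x))$ are linearly dependent.
\item[(Q)] There are a quadratic polynomial $Q$ of rank at least 4 and a nonzero affine
function $\ell$, both with rational coefficients, such that
$df\wedge(\ell\,dQ-2Q\,d\ell)=0$.
\end{description}

In type (P), $\eta(x)$ is a line in the projective plane, and $\chi$ returns the point
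at which it touches a level curve. The Nash objective for two players is of this type,
with $\ell=(1,v_1,v_2)$. In type (Q), $Q/\ell^2$ is constant along the level sets of
$f$. Strictly convex quadratics in three or more variables, with rational coefficients,
are of this type, and so is $-\log(x_1^2-x_2^2-x_3^2)$ on the Lorentz cone.

\begin{theorem}\label{thm.universal}
The function $f$ is universal if and only if it is of type {\rm(L)}, {\rm(P)} or
{\rm(Q)}, and $M$ is empty or is the intersection of $\Omega$ with a rational affine
subspace.
\end{theorem}

Rationality of (\ref{eq.P}) passes to smaller domains. So if an objective is only
piecewise analytic, the conditions are necessary on every ball on which it is analytic
and nonconstant.

We record two facts. First, if $f$ is constant on a segment, then by analyticity it is
constant on the whole chord of $\Omega$ through that segment. Second, suppose
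(\ref{eq.planar}) holds. Taking $\xi=x$ gives $\eta(x)\cdot\ell(x)=0$. Hence
\begin{equation}\label{eq.fibre}
\mbox{$f$ is constant on every segment on which $\ell$ stays in a one-dimensional
subspace.}
\end{equation}
In particular $\ell$ has no zero in $\Omega$, and $f$ is locally a function of
$\pi=(\ell_0:\ell_1:\ell_2)$, which is a submersion to the projective plane.

\subsection{The conditions are sufficient}

Let $x^*$ be an extreme point of the optimal set of (\ref{eq.P}), and let $A$ be the
affine hull of the smallest face of $P$ containing it. Then $x^*$ minimizes $f$ on
$A\cap\Omega$. It is the only minimizer there, since otherwise $f$ would be constant on
a chord through $x^*$ and $x^*$ would not be extreme. If $\dim A=0$ we are done. If
$x^*\in M$, then $x^*$ is the only common point of two rational affine subspaces, and
again we are done. So assume that $\dim A\ge1$ and $df_{x^*}\ne0$. Then $A$ lies in the
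tangent hyperplane of the level set at $x^*$. In type (L) this contradicts uniqueness.

Consider type (Q), and suppose first that $\ell(x^*)=0$. The hyperplane $\ell=0$ is not
contained in the quadric $Q=0$, so $df\wedge d\ell=0$ on it. Thus $f$ is constant on
this hyperplane and the hyperplane contains $A$, contradicting uniqueness. Hence
$\ell(x^*)\neq0$, and near $x^*$ we can write $Q/\ell^2=\phi(f)$ with $\phi$ analytic.
If $\phi'(f(x^*))=0$, then some quadric $Q-t\ell^2$ is singular along a hypersurface.
It then has rank at most 1, which is impossible as $Q$ has rank at least 4. So $x^*$ is
an isolated critical point of $Q/\ell^2$ on $A$. In homogeneous coordinates normalized
by $\ell=1$, this function is a quadratic polynomial. Therefore $x^*$ is obtained from
the unique solution of a rational linear system of polynomial size.

Consider type (P). The set $\ell(A)$ lies in the plane $\eta(x^*)^\perp$. By
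(\ref{eq.fibre}) and uniqueness, $A$ is a line and $\ell(A)$ spans this plane. So
$\eta(x^*)$ is parallel to a rational vector $\eta$ of polynomial size. Fix
$g\in\Z^3$ with $\chi(g)\neq0$. Then $\chi(\eta+tg)$ is a nonzero vector of polynomials
in $t$. As $\pi$ is a submersion, there are lines $A_t\to A$, for $t\to0$, such that
$\ell(A_t)$ spans $(\eta+tg)^\perp$. They contain minimizers $x_t\to x^*$, and
$\eta(x_t)$ is parallel to $\eta+tg$. So $\ell(x_t)$ is parallel to $\chi(\eta+tg)$ for
small $t\neq0$. In the limit, $\ell(x^*)$ is parallel to the lowest nonzero coefficient
of $\chi(\eta+tg)$. This rational linear condition has polynomial size and determines
$x^*$ on $A$.

\subsection{The tangent lines of a universal objective}

For the rest of the proof, $f$ is universal. The set $M$ is convex and contains the
chord through any two of its points. So, if nonempty, it is the intersection of
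$\Omega$ with an affine subspace. Applying (\ref{eq.P}) to small boxes shows that
rational points are dense in $M$. Hence this subspace is rational.

Let $r$ be the maximum, over $x\notin M$, of the rank of the Hessian of $f$ restricted
to $\ker df_x$. If $r=0$, then $f$ is of type (L). Assume $r\ge1$. Choose a point $x^0$
at which the rank is $r$, and a direction in $\ker df_{x^0}$ on which the Hessian is
positive. After permuting coordinates, this direction is $(1,v^0)$ and
$\partial_nf(x^0)\neq0$.

A pair $a=(a_2,\dots,a_n)$, $v=(v_2,\dots,v_n)$ describes the line $\{(s,a+sv)\}$. Put
$g(s,a,v)=f(s,a+sv)$. For lines near the chosen one, the equation $g_s=0$ has an
analytic solution $s=\psi(a,v)$. It gives the unique minimizer on a short segment of
the line, cut out by fixed rational bounds on $s$. By Theorem~\ref{thm.rigid},
$\psi\in\Q(a,v)$.

Extend $f$ holomorphically to a small complex ball $B$ around $x^0$, and let
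\[ Z=\{(x,v)\in B\times\C^{n-1}: df_x(1,v)=0\}. \]
With $p_i=-\partial_if/\partial_nf$ for $1\le i<n$, the equation of $Z$ is
$v_n=p_1+\sum_{1<i<n}p_iv_i$. So $Z$ is a connected complex manifold with coordinates
$(x,v_2,\dots,v_{n-1})$. Let $\Lambda:Z\to\C^{2n-2}$ send $(x,v)$ to the line $(a,v)$
through $x$. The critical points of $\Lambda$ are the points with $g_{ss}=0$, so
$\Lambda$ is locally invertible at the base point $(x^0,v^0)$. Through $\Lambda$, we
regard $K=\Q(a,v)$ as a field of meromorphic functions on $Z$. The identity
\begin{equation}\label{eq.identity}
x_1=\psi(a,v)
\end{equation}
holds at the real points near the base point. Hence it holds throughout $Z$, wherever
the denominator of $\psi$ is nonzero.

\begin{lemma}\label{lem.K}
The field $K$ contains $x_1,\dots,x_n$, the functions $p_i$, and all their partial
derivatives.
\end{lemma}

\begin{proof}
By (\ref{eq.identity}), $K$ contains all the coordinates of $Z$. Their Jacobian matrix
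with respect to $(a,v)$ is invertible over $K$. So differentiation with respect to
these coordinates preserves $K$. Finally, $p_i=\partial v_n/\partial v_i$ for $1<i<n$,
and $p_1=v_n-\sum_{1<i<n}p_iv_i$.
\end{proof}

Near $x^0$, each level set is a graph $x_n=h(y)$ over $y=(x_1,\dots,x_{n-1})$. We call
it a {\em leaf}. On it $\partial_ih=p_i$, and the Hessian $h''$ is semidefinite of rank
$r$.

\subsection{Rank one gives the planar type}

\begin{lemma}\label{lem.rank1}
If $r=1$, then $f$ is of type {\rm(P)}.
\end{lemma}

\begin{proof}
Put $p_0=x_n-\sum_{1\le i<n}p_ix_i$. The tangent hyperplane at $x$ is
$\xi_n=p_0+\sum_{1\le i<n}p_i\xi_i$. Since
$dp_0+\sum_{1\le i<n} x_i\,dp_i=df/\partial_nf$, the map $p=(p_0,\dots,p_{n-1})$ has
rank $r+1=2$. By Lemma~\ref{lem.K}, $p$ is a rational map of $(a,v)$ over $\Q$. So the
Zariski closure $S\subseteq\C^n$ of its image is an irreducible surface defined over
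$\Q$.

The line $(a,v)$ lies in the hyperplane $p$ exactly when
\begin{equation}\label{eq.incidence}
a_n=p_0+\sum_{1<i<n}p_ia_i,\qquad v_n=p_1+\sum_{1<i<n}p_iv_i .
\end{equation}
The solutions $(p,a,v)$ with $p\in S$ form a variety isomorphic to $S\times\C^{2n-4}$.
It is irreducible of dimension $2n-2$. It contains the graph of the rational map
$(a,v)\mapsto p$, which has the same dimension and is therefore dense. So, for a
general line, exactly one point of $S$ satisfies (\ref{eq.incidence}). But for general
$(a,v)$, these equations describe a general affine subspace of codimension two in
$\C^n$. Hence $S$ has degree one. It is a plane defined over $\Q$.

It follows that the affine functions $df_x(\xi-x)$ lie in a fixed three-dimensional
space with a rational basis $\ell$. This gives (\ref{eq.planar}) near $x^0$, and on all
of $\Omega$ by analyticity. By (\ref{eq.fibre}), $f$ is locally a function of $\pi$,
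and hence so is $p$. As $p$ has rank 2, $\pi$ is in turn locally a function of $p$. The
previous paragraph shows that $K=\Q(S)(a_i,v_i:1<i<n)$. The affine coordinates of $\pi$
lie in $K$ and depend on $p$ alone, so they lie in $\Q(S)$. Clearing denominators gives
$\chi$. The dependence of $\ell(x)$ and $\chi(\eta(x))$ is an analytic identity, so it
too extends to $\Omega$.
\end{proof}

\subsection{Higher rank gives quadrics}

Now let $r\ge2$. At a real point of a leaf, put $q(w)=h''(w,w)$. A semidefinite form of
rank at least two is squarefree and has no real linear factor. Hence
\begin{equation}\label{eq.divide}
\mbox{$q$ divides every form that vanishes at all complex zeros of $q$ with $w_1=1$.}
\end{equation}

\begin{lemma}\label{lem.lines}
If $w\in\C^{n-1}$, $w_1=1$ and $q(w)=0$, then $h(y+sw)$ is affine in $s$.
\end{lemma}

\begin{proof}
By Sard's theorem for $\Lambda$, on almost every complex line the zeros of $g_s$ in $B$
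are simple. By (\ref{eq.identity}), on almost every line there is at most one of them.
By Hurwitz's theorem, on an arbitrary line $g_s$ can have a multiple zero only if it
vanishes identically. The tangent line of the leaf above the direction $w$ has
$g_s=g_{ss}=0$ at the point of contact. So $f$ is constant along it.
\end{proof}

\begin{lemma}\label{lem.affine}
If $u''=\kappa h''$ for analytic functions $u(y)$ and $\kappa(y)$, then $\kappa$ is
constant and $u-\kappa h$ is affine.
\end{lemma}

\begin{proof}
Symmetry of third derivatives gives $\kappa_jh_{il}=\kappa_ih_{jl}$. At a point with
$d\kappa\neq0$, this would force $h''$ to have rank at most one.
\end{proof}

The next step is a version of the classical Maschke-Pick-Berwald theorem; see
\cite{NP}. We include the short proof.

\begin{lemma}\label{lem.quadric}
Every leaf is an open piece of the smooth part of a quadric of rank $r+2$.
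\end{lemma}

\begin{proof}
By Lemma~\ref{lem.lines} and (\ref{eq.divide}), $q$ divides $h'''(w,w,w)$. Thus
$h_{ijk}=\lambda_ih_{jk}+\lambda_jh_{ik}+\lambda_kh_{ij}$ for analytic functions
$\lambda_i(y)$. Differentiate this in $y_l$ and substitute it back. Then subtract twice
the symmetric tensor formed by the six terms of the shape $\lambda_i\lambda_jh_{kl}$.
With $S_{il}=\partial_l\lambda_i-\lambda_i\lambda_l$, we find that
\[ S_{il}h_{jk}+S_{jl}h_{ik}+S_{kl}h_{ij} \]
is symmetric in all four indices. Its quartic form $\Phi(w)$ satisfies
$\partial\Phi/\partial w_l=12\,q\sum_iS_{il}w_i$. So $q$ divides $\Phi$ and all its
partial derivatives. As $q$ is squarefree, $\Phi=3\mu q^2$ for some $\mu(y)$, and
therefore $S=\mu h''$.

In particular $\partial_l\lambda_i$ is symmetric, so $\lambda=-d\log\rho$ for a
positive function $\rho$. Then $\rho''=-\rho\mu h''$. By Lemma~\ref{lem.affine},
$\rho=\kappa h+\alpha$ with $\kappa$ constant and $\alpha$ affine. The third
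derivatives of $\kappa h^2/2+\alpha h$ are
$\rho h_{ijk}+\rho_ih_{jk}+\rho_jh_{ik}+\rho_kh_{ij}=0$. So this function is a
polynomial $\beta(y)$ of degree at most two, and the leaf lies on
$\kappa x_n^2/2+\alpha x_n-\beta=0$. On the leaf, the $x_n$-derivative of this
polynomial is $\rho\neq0$. Finally, a quadric whose second fundamental form has rank
$r$ at a smooth point has rank $r+2$.
\end{proof}

This quadric is irreducible, so it is unique. Its coefficients solve the linear
equations which say that $Q(y,h(y))$ and all its derivatives vanish at the given point.
By Lemma~\ref{lem.K} these equations have coefficients in $K$. After normalizing one
coefficient of the quadric to 1, all its coefficients lie in $K$. They are constant on
each leaf. One of them, $\tau$, is not constant on $B$, since a single quadric cannot
contain an open set.

Move the base point slightly and shrink $B$, so that the coefficients are holomorphic
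and $d\tau\neq0$. Let $Q_t$ be the quadric of the leaf $\tau=t$. For $t$ in a small
complex disc, $Q_t$ is holomorphic in $t$ and has rank at least 4. Differentiating
$Q_{\tau(x)}(x)=0$ shows that $\partial_tQ_t\ne0$ on that leaf. A leaf touched by a
rational line near the base line has a rational $Q_t$.

\begin{lemma}\label{lem.tangent}
If a complex line $(a,v)$ lies on one quadric $Q_{t_0}$, then the restriction of every
$Q_t$ to it is the square of an affine function.
\end{lemma}

\begin{proof}
Write $Q_t(s,a+sv)=c_0+c_1s+c_2s^2$ and $\Delta(a,v,t)=c_1^2-4c_0c_2$. For fixed $t$,
the hypersurface $T_t=\{\Delta=0\}$ is irreducible. Indeed, the lines tangent at smooth
points of the projective quadric form an irreducible family, and the lines that meet its
singular locus have codimension greater than one.

Consider the lines near the base line that touch the leaf $\tau=t$. They form an open
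piece of $T_t$, and the rational function $\tau(a,v)$ equals $t$ on it. So $\tau(a,v)=t$
on all of $T_t$, wherever its denominator is nonzero. On the same piece,
$\partial_t\Delta=-4c_2\,\partial_tQ_t(x)\neq0$, where $x$ is the point of contact. So
$\{\Delta=\partial_t\Delta=0\}$ has dimension at most $2n-3$, and its projection to the
space of lines is a null set.

Thus, for almost every line, $t\mapsto\Delta(a,v,t)$ has at most one zero, counted with
multiplicity. By Hurwitz's theorem, for an arbitrary line it can have a multiple zero
only if it vanishes identically. For a line on $Q_{t_0}$, all of $c_0,c_1,c_2$ vanish
at $t_0$, so $t_0$ is a multiple zero.
\end{proof}

\begin{lemma}\label{lem.rank2}
If $r\ge2$, then $f$ is of type {\rm(Q)}.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ be the quadrics of two distinct real leaves. On a piece of the first
leaf where $Q'\neq0$, put $u(y)=|Q'(y,h(y))|^{1/2}$. By Lemmas \ref{lem.lines} and
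\ref{lem.tangent}, $u''(w,w)=0$ whenever $q(w)=0$ and $w_1=1$. By (\ref{eq.divide}) and
Lemma~\ref{lem.affine}, $u$ is the restriction of an affine function $\ell$ on $\R^n$.
Since $Q$ is irreducible,
\[ Q'=\alpha Q\pm\ell^2 . \]
Here $\ell\neq0$, and $\alpha\neq0$ because $Q'$ has rank at least 4.

For a third leaf, write in the same way $Q''=\alpha_1Q\pm\ell_1^2=\alpha_2Q'\pm\ell_2^2$.
Then $(\alpha_1-\alpha_2\alpha)Q$ is a combination of three squares, so it is zero.
Hence $\pm\alpha_2\ell^2\pm\ell_1^2$ has rank one, and $\ell_1$ is proportional to
$\ell$. Thus $Q/\ell^2$ is constant on every leaf. The identity in (Q) holds near the
base point, and therefore on $\Omega$. We may choose $Q$ and $Q'$ rational. Then
$\alpha$ is the only complex number for which $Q'-\alpha Q$ has rank at most one, so it
is rational. Hence $\ell$ is a multiple of a rational affine function.
\end{proof}

Lemmas \ref{lem.rank1} and \ref{lem.rank2} complete the proof of
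Theorem~\ref{thm.universal}.

\subsection{Nonlinear constraints}

\begin{proposition}\label{prop.flat}
Let $C\subseteq\Omega$ be a convex set that is given near $x^0$ by $G\le0$, where $G$
is analytic and $G(x^0)=0$. Suppose some direction at $x^0$ has $dG>0$ and $df<0$. If
minimizing $f$ over $C\cap P$ is a rational program, with a rational polytope $P$ as
parameter, then the boundary of $C$ is a hyperplane near $x^0$.
\end{proposition}

\begin{proof}
After a rational linear change of coordinates, we may take the direction to be that of
the first axis. On a short segment near $x^0$ of a nearby line $(a,v)$, the optimum is
the point where $G=0$. By Theorem~\ref{thm.rigid}, it is given by a rational function
$s=\psi(a,v)$. Setting $v=0$ shows that the boundary is an open piece of an irreducible
algebraic hypersurface $Y$. The identity $x_1=\psi(a,v)$ extends to the irreducible
variety of all pairs $(x,v)$ with $x\in Y$. So a general complex line meets $Y$ only
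once, and $Y$ has degree one.
\end{proof}

\section{Rationality over Linear Markets}

There is one unit of each divisible good $j$, and it gives agent $i$ utility
$u_{ij}\ge0$. As usual, we assume that each good is desired by some agent and each
agent desires some good. Call a function {\em admissible} if it is analytic, with
$f'>0>f''$, on an open interval that meets $(0,\infty)$. Consider the program
\begin{equation}\label{eq.market}
\begin{array}{ll}
\mbox{maximize} & \sum_i f_i(v_i)\\[2pt]
\mbox{subject to} & v_i=\sum_j u_{ij}x_{ij}\ \ \forall i,\qquad
\sum_i x_{ij}\le1\ \ \forall j,\qquad x\ge0,
\end{array}
\end{equation}
where $v_i$ must lie in the domain of $f_i$. For a nonzero integer $k$ with sign
$\sigma$, say that $f$ has {\em type $(k,c,w)$} if $w>0$ and
\begin{equation}\label{eq.type}
v=c+\sigma w\,f'(v)^{-k}\quad\mbox{for all $v$ in its domain.}
\end{equation}
Thus $w\log(v-c)$ has type $(1,c,w)$, and $-(c-v)^2/(2w)$ on $v<c$ has type $(-1,c,w)$.

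\begin{theorem}\label{thm.series}
Let $\cal F$ be a finite set of admissible functions. The following are equivalent.
\begin{enumerate}
\item Program (\ref{eq.market}) is rational, for any number of agents and goods and any
choice of the $f_i\in\cal F$.
\item This holds for markets with one good and at most three agents.
\item After all of $\cal F$ is multiplied by one positive constant, there is a nonzero
integer $k$ such that each $f\in\cal F$ has type $(k,c_f,w_f)$ with $c_f,w_f\in\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 1 implies 2. That 3 implies 1 follows from Theorem~\ref{thm.alg} below. (By
concavity, an optimum remains one when the open domains are enlarged, and the optimal
$v$ is unique.) We prove that 2 implies 3.

Take three agents with the same function $f$, and one good with utilities $b/a,b,b$.
Let $(a,b)$ be near $(1,3v^0)$, where $v^0>0$ is in the domain of $f$. At the optimum,
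$v_2=v_3$ and
\begin{equation}\label{eq.three}
av_1+2v_2=b,\qquad f'(v_1)=af'(v_2).
\end{equation}
These equations define an analytic, locally invertible map $(a,b)\mapsto(v_1,v_2)$,
with $\partial_bv_1>0$ and $\partial_bv_2>0$. By Theorem~\ref{thm.rigid},
$v_1,v_2\in\Q(a,b)$.

Differentiating the second equation in $a$, at $a=1$, gives
$(f''/f')(b/3)\cdot(\partial_av_1-\partial_av_2)=1$. So $f''/f'\in\Q(v)$. Also,
$a=f'(v_1)/f'(v_2)$ is algebraic over $\Q(v_1,v_2)$, so $f'$ is an algebraic function.
All its conjugates have the same logarithmic derivative, and hence are constant
multiples of it. Taking their product, we see that $R=(f')^N$ is a nonconstant rational
function for some integer $N\neq0$. We obtain the identity
\begin{equation}\label{eq.R}
R(v_1)=a^NR(v_2).
\end{equation}

Fix $a\neq1$ close to 1, and regard $v_1,v_2$ as nonconstant rational functions of
$b\in\PP^1(\C)$. Suppose $R(\infty)$ is finite and nonzero. By (\ref{eq.R}), $v_1$ and
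$v_2$ have no common pole. Then $b=av_1+2v_2$ has at least two poles, which is absurd.
So, replacing $N$ by $-N$ if necessary, we may assume that $R$ has a pole of order
$e\ge1$ at infinity.

Suppose that $v_1$ or $v_2$ has a pole at a finite $b$, or a multiple pole at
$b=\infty$. By the first equation of (\ref{eq.three}), both have a pole there and
$v_1/v_2\to-2/a$. Then (\ref{eq.R}) gives $(-2/a)^e=a^N$, which is false for $a$ close
to 1. Therefore $v_1$ and $v_2$ are affine in $b$.

It follows that $v_1=\alpha v_2+\beta$ with $\alpha,\beta\in\Q(a)$, and
$R(\alpha v+\beta)=a^NR(v)$. Comparing leading terms gives $\alpha^e=a^N$. As $\alpha$
is a rational function of $a$, the number $k=-N/e$ is an integer. For $a\neq1$ we have
$|\alpha|\neq1$. The map $v\mapsto\alpha v+\beta$ permutes the finite zeros and poles
of $R$, and its only finite orbit is its fixed point. Hence $R$ is a multiple of
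$(v-c)^e$, and $f''/f'=-1/(k(v-c))$. This shows that $c\in\Q$ and that $v-c$ has the
sign of $k$. So $f$ has type $(k,c,w)$ for some real $w>0$.

Finally, take two agents of types $(k,c,w)$ and $(k',c',w')$, and one good with
utilities $b/a$ and $b$. On an open set of $(a,b)$ both agents receive a share. With
$y=f_2'(v_2)$ we have
\[ av_1+v_2=b,\qquad v_1=c+\sigma w(ay)^{-k},\qquad v_2=c'+\sigma'w'y^{-k'} . \]
Again $v_1,v_2\in\Q(a,b)$. Fix $a$ and let $d=\gcd(k,k')$. Then $t=y^{-d}$ is a
rational function of $b$. Conversely, $b$ is a constant plus a combination of $t^{k/d}$
and $t^{k'/d}$ with nonzero coefficients. This function of $t$ has a rational inverse,
so its degree is one, which forces $k=k'$. Then $w/w'=a^k(v_1-c)/(v_2-c')$ is rational.
One common rescaling now makes all the $w_f$ rational.
\end{proof}

The $\alpha$-fair allocations of Mo and Walrand \cite{MW} are given by
$f'(v)=v^{-\alpha}$. Program (\ref{eq.market}) also describes the wireless channel of
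\cite[Section 4]{Va10}, so the following applies there.

\begin{corollary}
For $\alpha>0$, the $\alpha$-fair program on linear markets is rational if and only if
$1/\alpha$ is an integer. In particular, proportional fairness ($\alpha=1$) is the most
egalitarian of these criteria that is rational.
\end{corollary}

\section{The Algorithm}

Fix $k$, and let agent $i$ have type $(k,c_i,w_i)$ on the whole half-line
$\sigma(v-c_i)>0$. The rational numbers $u_{ij},c_i,w_i$ form the input.

\subsection{The reduction to a network}

A {\em network} is a digraph on $N$ nodes without loops or parallel arcs. Each arc has
a gain $\gamma_{il}>0$. Each node has a demand function
$d_i(t)=c_i+\sigma w_it^{-k}$ with $w_i\ge0$, which is nonincreasing for $t>0$. Prices
$y>0$ are {\em feasible} if $y_i\ge\gamma_{il}y_l$ for every arc $(i,l)$. An arc is
{\em $y$-tight} if equality holds. For a vector $g$ on the arcs, $\nabla g_i$ denotes
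inflow minus outflow at $i$; gains play no role in this. An {\em equilibrium} consists
of feasible prices $y^*$ and a flow of money $g^*\ge0$ on the $y^*$-tight arcs, such
that
\[ \nabla g^*_i=y_i^*d_i(y_i^*)\quad\mbox{for all }i. \]

For a market, take a node for each agent, a node with demand $-1$ for each good, and an
arc $(j,i)$ of gain $u_{ij}$ whenever $u_{ij}>0$. Put $y_i^*=f_i'(v_i)$, let $y_j^*$ be
the multiplier of good $j$, and put $g^*_{ji}=y_j^*x_{ij}$. By (\ref{eq.type}), the KKT
conditions of (\ref{eq.market}) become exactly the equilibrium conditions.

The algorithm runs in {\em phases}. A phase starts from feasible prices $y\ge y^*$. It
either shows that $d_i(y_i^*)=0$ for all $i$, or it finds an arc $(i,l)$ that is tight
for both $y^*$ and the current $y$. In the second case we {\em contract} the arc, by
substituting $y_i=\gamma_{il}y_l$ everywhere. The merged node has demand
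$d_l(t)+\gamma_{il}d_i(\gamma_{il}t)$, which is again of the required form. Loops are
dropped, and among parallel arcs only one of largest gain is kept. The equilibrium and
the prices $y\ge y^*$ carry over to the smaller network.

\subsection{Details of a phase}

A phase maintains $y$ and a nonnegative integral vector $\varphi$ on the arcs. The
{\em residual graph} has all the arcs of the network. For each arc with
$\varphi_{il}>0$, it also has the reverse arc, with gain $1/\gamma_{il}$. The gain of a
path is the product of the gains of its arcs. Let $\Gamma_{sj}$ be the largest gain of
a residual path from $s$ to $j$, with $\Gamma_{ss}=1$. Define
\[ h_s(t)=\max\{0,-t\,d_s(t)\},\qquad K_s=2-\nabla\varphi_s,\qquad
\delta_j(t)=\max_s\frac{h_s(\Gamma_{sj}t)}{K_s}. \]
The last maximum is over the nodes $s$ with $\nabla\varphi_s\le0$ that can reach $j$,
and it is 0 if there are none. Here $h_s(t)$ is the value of what $s$ offers at price
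$t$. The functions $h_s$ and $\delta_j$ are continuous, tend to 0 with $t$, and are
strictly increasing where positive. Moreover, $h_s(t)/t$ and $\delta_j(t)/t$ are
nondecreasing. Call a pair $(j,t)$ {\em critical} if
\[ 0<t\le y_j,\qquad \delta_j(t)>0,\qquad
t\,d_j(t)\ge\Bigl(\nabla\varphi_j+\frac1N\Bigr)\delta_j(t). \]
If $j$ has a critical $t$, then it has a largest one.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
{\bf Algorithm 1 (One phase).} Set $\varphi\leftarrow0$ and repeat:
\begin{enumerate}
\item If there is no critical pair, declare that all demands vanish at equilibrium, and
stop.
\item Choose a critical pair $(j,t)$ that maximizes $\delta_j(t)$. Choose a node $s$
that attains the maximum defining $\delta_j(t)$, and a simple residual path $P$ from
$s$ to $j$ of gain $\Gamma_{sj}$.
\item For every node $l$ reachable from $s$, set
$y_l\leftarrow\min\{y_l,\ \Gamma_{sj}t/\Gamma_{sl}\}$.
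\item Push one unit of $\varphi$ along $P$.
\item If some arc has $\varphi>2N$, contract it and end the phase.
\end{enumerate}}}

\subsection{The invariant}

The analysis uses a number $\delta>0$, the money value of one unit of $\varphi$, and
the {\em shadow prices}
\[ z_j=\max\{t\le y_j:\ \delta_j(t)\le\delta\}. \]
The algorithm never computes $z$. Suppose $y$ is feasible for the residual graph. For
a residual arc $(i,l)$ we have $\delta_l(t)\ge\delta_i(\gamma_{il}t)$, so $z$ is
feasible for the residual graph too. As $\delta$ decreases, $z$ moves continuously, no
$z_j$ increases, and no ratio $z_j/\delta$ decreases. Define the demand in units and
the {\em surplus} by
\[ b_i=z_id_i(z_i)/\delta,\qquad e_i=\nabla\varphi_i-b_i. \]
If $\nabla\varphi_s\le0$, then $h_s(z_s)\le K_s\delta$, which is equivalent to
$e_s\le2$.

Suppose that $\delta_j(z_j)=\delta$ and that $s$ attains this maximum. We have
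$z_s\ge\Gamma_{sj}z_j$ and $h_s(z_s)\le K_s\delta=h_s(\Gamma_{sj}z_j)$. Hence
\begin{equation}\label{eq.source}
z_s=\Gamma_{sj}z_j,\quad e_s=2,\quad
\mbox{and every residual $s$-$j$ path of gain $\Gamma_{sj}$ is $z$-tight.}
\end{equation}

\medskip\noindent{\bf Invariant:}
\begin{description}
\item[(a)] $y$ is feasible for the residual graph.
\item[(b)] Every critical pair has $\delta_j(t)\le\delta$.
\item[(c)] If $\nabla\varphi_j>0$, then $e_j\le1-1/N$; in particular $b_j\ge1/N$.
\end{description}

The Invariant implies $e_i\le2$ for all $i$. At the start of a phase, take $\delta$ so
large that $z=y$. Then the Invariant holds. We view an iteration as two moves. First
$\delta$ {\em slides} down to the value $\delta_j(t)$ of Step 2, with $y$ and $\varphi$
fixed. If there is no critical pair, it slides towards 0. The slide preserves the
Invariant, because a positive $b_j$ cannot decrease. Then Steps 3 and 4 are executed at
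fixed $\delta$.

\begin{lemma}\label{lem.push}
Steps 3 and 4 preserve the Invariant and do not change $z$. Just before them, $e_s=2$
and $e_j\le-1/N$.
\end{lemma}

\begin{proof}
As $\delta_j(t)=\delta$, we have $z_j=t$. Criticality gives $e_j\le-1/N$. By
(\ref{eq.source}), $e_s=2$ and $P$ is $z$-tight; in particular $s\neq j$. Step 3
replaces $y_l$ by $\min\{y_l,z_s/\Gamma_{sl}\}$. The new $y$ is feasible for the
residual graph, satisfies $y\ge z$, and equals $z$ on $P$. So Step 3 preserves $z$ and
the Invariant. Both $y$ and $z$ stay feasible for the residual graph after the push,
which proves (a). Evaluated at the old $z$, the push makes $e_s=1$ and
$e_j\le1-1/N$, and it changes no other surplus.

We claim that the push does not change $\max\{\delta,\delta_l(t')\}$, for any node $l$
and any $t'\le y_l$. The number $\delta_l(t')$ is a maximum of terms
$h_{s'}(\gamma(\Pi)t')/K_{s'}$, where $\Pi$ is a residual path from $s'$ to $l$ with
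gain $\gamma(\Pi)$. Paths that avoid the nodes of $P$ give the same terms before and
after the push. Suppose $\Pi$ meets $P$ at a node $m$, and let $\Pi'$ be its part from
$s'$ to $m$. Then
\[ \gamma(\Pi)t'\le\gamma(\Pi')y_m=\gamma(\Pi')z_m\le z_{s'} . \]
Since $e_{s'}\le2$ both before and after the push, such a term is at most $\delta$.
This proves the claim.

By the claim, $z$ is unchanged, and so (c) holds. Suppose a pair $(l,t')$ is critical
after the push and has $\delta_l(t')>\delta$. Then $z_l<t'\le y_l$, so $l$ is not on
$P$. By the claim, the pair was critical before, with the same value. This is
impossible, so (b) holds.
\end{proof}

So far we have not used an equilibrium, and the algorithm is well defined on every
input. From now on assume that an equilibrium $(y^*,g^*)$ exists and that the phase
starts with $y\ge y^*$. Put $r_i=z_i/y_i^*$. For an arc $(i,l)$ of the network,
\begin{equation}\label{eq.ratio}
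\mbox{$z$-tight implies $r_i\le r_l$},\qquad\mbox{$y^*$-tight implies $r_i\ge r_l$}.
\end{equation}
Arcs with $\varphi>0$ are $z$-tight, and arcs with $g^*>0$ are $y^*$-tight.

\begin{lemma}\label{lem.safe}
Throughout the phase, $y\ge z\ge y^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.push}, the inequality could first fail only during a slide. Consider
the last value of $\delta$ at which it holds. The slide continues below this value, so
every critical pair has $\delta_l(t)<\delta$. Some node $j$ has $z_j=y_j^*$, and $z_j$
drops as soon as $\delta$ does. Hence $\delta_j(z_j)=\delta$. Take $s$ as in
(\ref{eq.source}), and let $S$ be the set of nodes reachable from $s$ along $z$-tight
residual arcs. Each $l\in S$ has $\delta_l(z_l)=\delta$. So $(l,z_l)$ is not critical,
which means that $e_l>-1/N$.

Let $W=\{l\in S:r_l=1\}$; it contains $j$. Recall that $r\ge1$. By (\ref{eq.ratio}), an
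arc with $\varphi>0$ and head in $W$ has $r=1$ at its tail. The tail lies in $S$
because of the reverse arc, so it lies in $W$. Likewise, an arc with $g^*>0$ and tail
in $W$ has $r=1$ at its head. It is therefore $z$-tight, and its head lies in $W$. Thus
no $\varphi$ enters $W$ and no $g^*$ leaves $W$. Consequently
$\sum_{l\in W}b_l=\sum_{l\in W}\nabla g^*_l/\delta\ge0$, and
\[ \sum_{l\in W}e_l\le-(\mbox{total $\varphi$ leaving $W$}). \]

If $s\in W$, the left side is positive, a contradiction. Otherwise a $z$-tight residual
path from $s$ to $j$ enters $W$. By (\ref{eq.ratio}) it cannot enter along an arc of
the network, so it enters along a reverse arc. Then the right side is at most $-1$,
while the left side exceeds $-1$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem.correct}
At all times $\sum_ib_i\le0$, and every arc with $\varphi>2N$ is $y^*$-tight. If the
phase stops in Step 1, then $d_i(y_i^*)=0$ for all $i$.
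\end{lemma}

\begin{proof}
Let $T=\{l:r_l\ge\rho\}$ for some $\rho$. By (\ref{eq.ratio}), no $g^*$ enters $T$, and
$r$ does not increase along an arc with $g^*>0$. Using $z\ge y^*$, we get
\[ \delta\sum_{l\in T}b_l\le\sum_{l\in T}z_ld_l(y_l^*)
=\sum_{l\in T}r_l\nabla g^*_l\le0 . \]
Taking $\rho=1$ gives the first assertion. No $\varphi$ leaves $T$, so the total
$\varphi$ entering $T$ is $\sum_{l\in T}(e_l+b_l)\le2N$. An arc $(i,l)$ with
$\varphi>0$ that is not $y^*$-tight has $r_i<r_l$, and so it enters such a set $T$.
This gives the second assertion.

If there is no critical pair, let $\delta\to0$. A node with $\nabla\varphi_i\le0$ has
$h_i(y_i^*)\le h_i(z_i)\le K_i\delta\to0$. Any other node has
$d_i(y_i^*)\ge d_i(z_i)>0$. So $d_i(y_i^*)\ge0$ for all $i$. As
$\sum_iy_i^*d_i(y_i^*)=0$, all these demands vanish.
\end{proof}

\section{Running Time Analysis}

\begin{lemma}\label{lem.count}
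A phase has $O(N^4\log N)$ iterations.
\end{lemma}

\begin{proof}
Ignore the last iteration, so that $\varphi\le2N$ on every arc. Then
$|\nabla\varphi_i|\le2N(N-1)$. Hence $K_i\le2N^2$ and
$b_i\ge\nabla\varphi_i-2\ge-2N^2$. By Lemma~\ref{lem.correct}, $b_i\le2N^3$. Put
$\mu_i=z_i/\delta$, so that $b_i=\mu_id_i(z_i)$. Both $\mu_i$ and $d_i(z_i)$ are
nondecreasing during the phase.

Call $j$ a {\em receiver} once $\nabla\varphi_j>0$. No push starts at a receiver, so it
remains one, and $1/N\le b_j\le2N^3$ from then on. Therefore $\mu_j$ stays in a fixed
interval $[m_j,2N^4m_j]$.

Just after a push from $s$ we have $\nabla\varphi_s<0$. So a path of arcs with
$\varphi>0$ leads from $s$ to some receiver $j$. This path is $z$-tight. Its gain is
therefore the largest gain $\gamma^*_{sj}$ of any path from $s$ to $j$ in the network,
and $\mu_s=\gamma^*_{sj}\mu_j$. Thus, at every push from $s$, the number $\mu_s$ lies
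in one of $N$ fixed intervals, each with ratio $2N^4$ between its ends.

Consider a push from $s$ other than the first. Go back to the last earlier push that
began or ended at $s$. By Lemma~\ref{lem.push}, $e_s\le1$ just after that push, and
$e_s=2$ now. In between, $\nabla\varphi_s$ is constant. So $-b_s$ has risen from at
most $K_s-1$ to $K_s$, while $-d_s(z_s)$ is positive and has not risen. Hence $\mu_s$
has grown by a factor of at least $K_s/(K_s-1)\ge1+1/(2N^2)$. It follows that each node
makes $O(N^3\log N)$ pushes.
\end{proof}

\begin{lemma}\label{lem.arith}
For fixed $k$, an iteration takes $O(N^3)$ rational arithmetic operations and
comparisons. Over polynomially many iterations, all numbers have polynomial size.
\end{lemma}

\begin{proof}
We store $y_i^k$ in place of $y_i$. By (a), no residual cycle has gain greater than 1,
so all the $\Gamma_{sj}$ can be found in $O(N^3)$ operations. The function $d_j(t)$ is
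affine in $t^{-k}$. The function $\delta_j(t)/t$ is the maximum of 0 and at most $N$
such affine functions. So the largest critical $t$ for $j$ is either $y_j$, or the
unique root of one of the equations
\[ K_s\,d_j(t)=-\Bigl(\nabla\varphi_j+\frac1N\Bigr)\Gamma_{sj}\,d_s(\Gamma_{sj}t), \]
which are linear in $t^{-k}$. Each of the $O(N^2)$ candidates is tested in $O(N)$
operations. The values $\delta_j(t)$ are compared through their $k$-th powers, which
are rational.

Every gain in a contracted network is a product of polynomially many input gains and
their inverses. So the gains and the demands can be computed from the input and the
contracted arcs, and they have polynomial size. The coefficients of the equations above
depend only on these numbers and on integers of absolute value at most $2N^2$. They do
not depend on $y$. A new value of $y_l^k$ is an old stored value, or the $k$-th power
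of such a root, multiplied by $(\Gamma_{sj}/\Gamma_{sl})^k$. So each iteration adds
only a polynomial number of bits.
\end{proof}

\begin{theorem}\label{thm.alg}
Fix a nonzero integer $k$. Consider a market with $N$ agents and goods in total, in
which agent $i$ has type $(k,c_i,w_i)$ and all data are rational. We can find a
rational optimal solution of (\ref{eq.market}), or determine that there is no optimum,
with $O(N^8\log N)$ arithmetic operations and comparisons on rational numbers of
polynomial size.
\end{theorem}

\begin{proof}
After rescaling the unit of utility, all $u_{ij},c_i,w_i$ are integers. Let $U\ge1$
bound their absolute values. Assume first that an equilibrium exists. We claim that
$y_i^*\le NU^{N+1}$ for every agent $i$. For $k<0$ this follows from
$w_i(y_i^*)^{|k|}=c_i-v_i\le U$. For $k>0$, consider the connected component of $i$ in
the graph of $y^*$-tight arcs, and put $a_l=y^*_l/y_i^*$ on it. Let $D\le U^N$ be the
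product of the gains on a spanning tree of the component. Every $Da_l$ is a positive
integer. Summing the equilibrium equations over the component gives
\[ (y_i^*)^{-k}\sum_lw_la_l^{1-k}=-\sum_la_lc_l . \]
The right side is positive, so it is at least $1/D$. Hence $(y_i^*)^k\le NUD^k$, which
proves the claim.

Start with $y_i=NU^{N+1}$ for the agents and $y_j=\max_iu_{ij}y_i$ for the goods. These
prices are feasible. They dominate $y^*$, because each good has a $y^*$-tight arc. Run
Algorithm 1 repeatedly. By Lemmas \ref{lem.safe} and \ref{lem.correct}, every
contraction is valid. After at most $N$ phases, we learn that all demands in the
contracted network vanish at $y^*$. A node that contains an agent has $w>0$. So this
determines $(y_i^*)^k$ for every agent $i$, and with it the $y^*$-tight arcs of the
original network.

Within a component of tight arcs, the ratios of the prices are known rational numbers.
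Divide the money demands in the component by one of its prices. A maximum flow
computation then finds an equilibrium flow in these units, and $x_{ij}=g^*_{ji}/y^*_j$
is a rational optimal allocation. The bounds follow from Lemmas \ref{lem.count} and
\ref{lem.arith}.

On an arbitrary input, cut off each phase at the bound of Lemma~\ref{lem.count}, and
check the equilibrium conditions at the end. If the check succeeds, the allocation is
optimal. If any step fails, then no equilibrium exists, and (\ref{eq.market}) has no
optimum.
\end{proof}

\section{Discussion}

The series of Theorem~\ref{thm.series} shows why the logarithmic and quadratic programs
stand out. In a market with one good, $(y_i^*)^{-k}$ is a nonconstant affine function
of the supply. So the multipliers are rational functions of the data only for $k=\pm1$.
For the other members the allocation is rational although the prices in general are not.
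This is why Algorithm 1 works with their $k$-th powers.

The algorithm of \cite{Va10} raises prices towards equilibrium and needs a separate
first stage to settle feasibility. Algorithm 1 approaches the equilibrium from above.
It can start from any sufficiently large feasible prices, so one check at the end
decides feasibility. We have not tried to optimize its exponent.

Our theorems do not cover every rational convex program. There are rational programs
with entropy terms over ordinary flow constraints \cite{Ve16,DGV}, and these belong to
neither of our two settings. It would be interesting to classify the pairs $(f,A)$ for
which minimizing $f$ subject to $Ax\le b$ is rational for all $b$. This would be the
counterpart of the Hoffman-Kruskal theorem for integral LPs. Nonadditive welfare
functions on linear markets also remain to be classified. Theorem~\ref{thm.rigid}
applies to both questions and turns them into questions about rational maps.

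\end{document}
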